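\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Div}{div}

\title[Local Exact Controllability of the Porous Media Equation]{A Short Proof of Local Exact Controllability to Stationary Solutions of the Porous Media Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Beceanu's theorem that the nondegenerate porous media equation
\[
y_t-\Delta a(y)=mu+f,\qquad y(0)=y_0,\qquad y|_\Sigma=0,
\]
is locally exactly controllable to each stationary solution $y_s\in W^{2,q}(\Omega)$, $q>n\ge2$. Here $\Omega\subset\R^n$ is a bounded $C^2$ domain, $a\in C^2(\R)$ and $a'>0$. All the estimates of that theorem are recovered, and $y_0-y_s$ has to be small only in $L^\infty(\Omega)$.

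The proof uses the dual equation in nondivergence form, whose Carleman inequality requires no regularity of the coefficient in time. The control is found as a solution of one variational inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement and Main Result}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain of class $C^2$, and let $m$ be the indicator function of a nonempty open set $\omega\Subset\Omega$. For $T>0$ put $Q=\Omega\times(0,T)$ and $\Sigma=\partial\Omega\times(0,T)$. We study the control system
\begin{equation}\label{eq}
y_t-\Delta a(y)=mu+f\ \text{ in }Q,\qquad y(0)=y_0,\qquad y|_\Sigma=0,
\end{equation}
where $a\in C^2(\R)$, $a'>0$, and $f\in L^q(\Omega)$ with $n<q<\infty$. The target is a stationary solution:
\[
y_s\in W^{2,q}(\Omega)\subset C^1(\ov\Omega),\qquad -\Delta a(y_s)=f,\qquad y_s|_{\partial\Omega}=0 .
\]
We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and set
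\[
X_r(\tau)=W^{1,r}(0,\tau;L^r(\Omega))\cap L^r(0,\tau;W^{2,r}(\Omega)\cap W^{1,r}_0(\Omega)),\qquad X_r=X_r(T).
\]
Solutions of \eqref{eq} are strong: $y_t\in L^2(Q)$ and $a(y)-a(y_s)\in X_2$.

Fix $\epsilon>0$ and let $J=[\min y_s-\epsilon,\max y_s+\epsilon]$. Unless a subscript names a further parameter, constants depend only on $\Omega$, $\omega$, $T$, $q$, $\epsilon$ and on upper bounds for
\[
\|a'\|_{C^1(J)}+\|1/a'\|_{C(J)}\qquad\text{and}\qquad\|y_s\|_{W^{2,q}(\Omega)} .
\]

\begin{theorem}\label{main}
There are constants $\delta,C>0$ with the following property. If $y_0\in H^1_0(\Omega)$ and $\|y_0-y_s\|_\infty\le\delta$, then there are a control $u$, vanishing for $t\notin(T/4,T/2)$, and a solution $y$ of \eqref{eq} such that $y(t)=y_s$ for all $t\in[T/2,T]$. Moreover,
\begin{equation}\label{cost}
\|u\|_{L^\infty(Q)}\le C\|y_0-y_s\|_2
\end{equation}
and
\begin{multline}\label{state}
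\|y-y_s\|_{L^\infty(Q)}+\|t(y-y_s)\|_{W^{1,\infty}(0,T;L^q(\Omega))\cap L^\infty(0,T;W^{1,\infty}(\Omega))}\\
\le C\|y_0-y_s\|_\infty .
\end{multline}
\end{theorem}

\begin{remark}
This contains the main result of \cite{Bec24}, Theorem 1.2 there, which assumes that $y_0-y_s$ is small in $W^{1,n}_0(\Omega)\cap C(\ov\Omega)$. Two of its four estimates are weaker forms of \eqref{state}. The other two bound
\[
\|e^{-s\alpha_0}u\|_{L^\infty(Q)}\qquad\text{and}\qquad\|e^{-s\alpha_0}(y-y_s)\|_{C([T/2,T];L^q(\Omega))}
\]
by $C_{s,\lambda}C\|y_0-y_s\|_2^{2/q}$ and $C\|y_0-y_s\|_2^{2/q}$, respectively. Here $-s\alpha_0=\sigma/(t(T-t))$, and $\sigma>0$ is determined by two large parameters $s,\lambda$. For our solution the second norm is zero. On the support of $u$ we have $e^{-s\alpha_0}\le e^{6\sigma/T^2}\le e^{\sigma^2}e^{9/T^4}$, so the bound on the first norm follows from \eqref{cost} and $q>2$. One control serves for all $s$ and $\lambda$.
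\end{remark}

\begin{remark}
In describing the constants, the statement in \cite{Bec24} has $[-\epsilon,\epsilon]$ in place of $J$. The two intervals agree when $y_s=0$. For general $y_s$ the proof in \cite[Section 4.2]{Bec24} works on $J$, and we read the statement accordingly. The remarks that follow the theorem in \cite{Bec24}, on a continuous choice of the control and on nonstationary targets, are not treated here.
\end{remark}

\subsection{History of the Problem}
Global Carleman inequalities for parabolic equations were developed by Fursikov and Imanuvilov \cite{FI}. For semilinear equations it has become standard to control a linear equation with frozen coefficients and then find a fixed point in the state; see \cite{FPZ,FI,FZ,Bar}.

Beceanu carried out this plan for \eqref{eq}, in one dimension in \cite{Bec03} and in higher dimensions in \cite{Bec24}. Liu and Zhang \cite{LZ} treated multidimensional quasilinear equations within the class of classical solutions. Their method was adapted to trajectories by Nu\~nez-Ch\'avez \cite{Nu}; see also \cite{FLM,KLZ}. These last four papers require a smoother nonlinearity than Theorem \ref{main} does. Another general route to local results goes through the small-time cost of linear controls and is surveyed in \cite{Ma}.

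The proof in \cite{Bec24} linearizes in divergence form, and its Carleman inequality involves the time derivative of the coefficient. It goes on to solve two optimal control problems and to run a weighted bootstrap for the optimality system. Rough initial data are reached through a $W^{1,n}$ estimate that needs a computation in boundary coordinates. None of these steps occurs below, and no controllability theorem, linear or nonlinear, is invoked.

Our ingredients have well-known origins. The Carleman computation is that of \cite{FI}, arranged so that the coefficient is never differentiated in time. The dual equation $p_t+b\Delta p=0$, with $b$ a difference quotient of $a$, is the classical tool for uniqueness in the porous media equation \cite[Chapter 6]{Va}. It is used in \cite{Nu} to show that constrained controls need positive time. The monotonicity of \eqref{eq} in $H^{-1}$ is found in \cite{Br}. Obtaining the regularity of the control from the weighted dual equation follows \cite{Bar,Bec24}; we replace the bootstrap by one interpolation. Our variational inequality is of Hartman--Stampacchia type and is solved by the usual projection argument \cite[Chapter I, Theorem 3.1]{KS}. The contribution of this paper is the way these are combined.

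\section{Overview of the Proof}

We first redefine $a$ outside $J$ so that it is $C^1$ on $\R$ and affine on both components of $\R\setminus J$. Then $a'$ is Lipschitz and $\mu\le a'\le1/\mu$ for a constant $\mu>0$. This is harmless, because the controlled solution will take its values in $J$. Put
\begin{equation}\label{wvb}
w=y-y_s,\qquad v=a(y)-a(y_s),\qquad b=\int_0^1a'(y_s+\xi w)\,d\xi ,
\end{equation}
and $w_0=y_0-y_s$. Equation \eqref{eq} becomes
\begin{equation}\label{weq}
w_t=\Delta v+mu,\qquad v=bw .
\end{equation}
Thus the operator dual to the nonlinear equation is exactly $\partial_t+b\Delta$, with no remainder.

Apart from textbook facts and Schauder's fixed point theorem, we quote only two classical results. The first is \cite[Chapter I, Lemma 1.1]{FI}, with $\psi$ multiplied by a constant. The second is \cite[Chapter II, Lemma 3.3, and Chapter IV, Theorem 9.1]{LSU}.

\begin{lemma}\label{psi}
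There is $\psi\in C^2(\ov\Omega)$, positive in $\Omega$ and zero on $\partial\Omega$, with $|\nabla\psi|\ge1$ on $\ov\Omega\setminus\omega$.
\end{lemma}

\begin{lemma}\label{lsu}
If $r>n+2$, then $X_r$ embeds continuously in $C([0,T];C^1(\ov\Omega))$. If $2\le r<\infty$ and $\beta\in C(\ov\Omega)$ is positive, then $\partial_t-\beta\Delta$ is an isomorphism from $\{z\in X_r: z(0)=0\}$ onto $L^r(Q)$. The norm of its inverse is bounded in terms of $\Omega$, $T$, $r$, the extreme values of $\beta$ and its modulus of continuity.
\end{lemma}

We abbreviate $X=X_{2q}$. The embedding applies to $X$, since $2q>n+2$.

Call a measurable function $\beta$ on $Q$ \emph{admissible} if $\mu\le\beta\le1/\mu$ and $|\beta-a'(y_s)|\le\delta_0$. By a Neumann series we can fix $\delta_0>0$ so that the isomorphism in Lemma \ref{lsu} holds, with a uniform bound, for all admissible $\beta$ and $r\in\{q,2q\}$. For such $\beta$ and $r$, for $0<\tau\le T$ and $Q_\tau=\Omega\times(0,\tau)$, it follows that
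\begin{equation}\label{mr}
\|z\|_{X_r(\tau)}\le C\|z_t-\beta\Delta z\|_{L^r(Q_\tau)}\qquad\text{if } z\in X_2(\tau),\ z(0)=0 .
\end{equation}
Indeed, if the right side is finite, extend $z_t-\beta\Delta z$ by zero to $Q$ and solve in $X_r$. On $Q_\tau$ the difference between this solution and $z$ satisfies the homogeneous equation with zero data. Multiplying by its Laplacian shows that it vanishes. By time reversal, the same facts hold on $Q$ for $\partial_t+\beta\Delta$ with the condition $z(T)=0$.

The first auxiliary result is the Carleman inequality. Let
\[
Q'=\Omega\times(T/4,T/2),\qquad \ell(t)=(t-T/4)(T/2-t),
\]
and let $\Lambda=\|a''\|_{C(J)}(\|\nabla y_s\|_\infty+1)$.

\begin{proposition}\label{car}
There are constants $K,C>0$ with the following property. Let $\rho(t)=e^{-K/\ell(t)^2}$ for $t\in(T/4,T/2)$ and $\rho(t)=0$ otherwise. Let $b$ be any measurable function with $\mu\le b\le1/\mu$ and $|\nabla b|\le\Lambda$ in $Q'$. If $p\in X_2$ and $p_t+b\Delta p=0$ in $Q'$, then
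\begin{equation}\label{carleman}
\int_Q\rho^8p^2\le C\int_Q m\rho^5p^2 .
\end{equation}
\end{proposition}

\begin{corollary}\label{obs}
Suppose in addition that $b$ is admissible, $p\in X$, and $p_t+b\Delta p=0$ in $Q_{T/2}$. Then, for a constant $C_0$,
\begin{equation}\label{observe}
\|p(0)\|_2+\|\rho^5p\|_X\le C_0\Big(\int_Q m\rho^5p^2\Big)^{1/2}.
\end{equation}
\end{corollary}

The second auxiliary result concerns the nonlinear equation with a given control.

\begin{proposition}\label{reg}
Let $y_0\in H^1_0(\Omega)\cap L^\infty(\Omega)$. For each $u\in X$, problem \eqref{eq} has a unique solution, and the solutions for two controls satisfy
\begin{equation}\label{stab}
\|w_1-w_2\|_{L^2(Q)}\le C\|u_1-u_2\|_{L^2(Q)} .
\end{equation}
There is a constant $\delta_1\in(0,1]$ such that, if $M:=\|w_0\|_\infty+\|u\|_X\le\delta_1$, then
\begin{equation}\label{smooth}
\|w\|_{L^\infty(Q)}+\|tw\|_{W^{1,\infty}(0,T;L^q(\Omega))\cap L^\infty(0,T;W^{1,\infty}(\Omega))}\le CM .
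\end{equation}
\end{proposition}

By \eqref{smooth}, every small control produces a coefficient $b$ to which Corollary \ref{obs} applies. For a suitable dual solution $p$, which depends on $u$, we shall have
\[
\int_{T/2}^T\|w\|_2^2\,dt=\int_\Omega w_0\,p(0)+\int_Q mup .
\]
Schauder's theorem provides a control that minimizes the last integral, for its own $p$, over a small ball. Comparison with a negative multiple of $\rho^5p$ then shows that the right side is at most zero.

\section{Proof of Auxiliary Results}

\subsection{Carleman's Inequality}

\begin{proof}[Proof of Proposition \ref{car}]
Take parameters $\lambda,s\ge1$. Until they are fixed, $C$ and $O(\cdot)$ are independent of both, and $C_\lambda$ is independent of $s$. With $E=e^{\lambda\|\psi\|_\infty}$, define on $Q'$
\[
\theta=s\ell^{-2},\qquad \alpha=\theta(e^{\lambda\psi}-4E),\qquad \gamma=\lambda\theta e^{\lambda\psi}.
\]
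Then $\nabla\alpha=\gamma\nabla\psi$, $\nabla\gamma=\lambda\gamma\nabla\psi$, and
\begin{equation}\label{lower}
\theta+\theta^2+(\theta')^2\le C\theta^3/s\le C\gamma^3/s .
\end{equation}
Set $z=e^\alpha p$ and
\begin{gather*}
F=b\gamma\nabla\psi,\qquad V=\gamma^2|\nabla\psi|^2,\qquad \kappa=\lambda b\gamma(1+|\nabla\psi|^2),\\
S=\Delta z+Vz,\qquad P=z_t-2F\cdot\nabla z-\kappa z .
\end{gather*}
The equation for $p$ reads $bS+P=(\alpha_t+b\Delta\alpha-\kappa)z$. Since $4bSP\le(bS+P)^2$ pointwise, \eqref{lower} gives
\begin{equation}\label{upper}
\int_{Q'}SP\le\frac{C_\lambda}{s}\int_{Q'}\gamma^3z^2 .
\end{equation}

We now integrate the three terms of $SP$ by parts. Only the first is integrated in time, and it does not contain $b$. As $e^\alpha\le e^{-3\theta}$, there are no contributions at $t=T/4$ or $t=T/2$, so
\[
\int_{Q'}Sz_t=-\frac12\int_{Q'}V_tz^2 .
\]
For almost every $t$, the functions $F$ and $\kappa$ are Lipschitz in $x$, and on $\partial\Omega$ the vector $\nabla z$ is parallel to the outer normal $\nu$. Therefore
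\begin{align*}
-\int_\Omega S\kappa z&=\int_\Omega\Big[\kappa(|\nabla z|^2-Vz^2)+z\nabla\kappa\cdot\nabla z\Big],\\
-2\int_\Omega S\,F\cdot\nabla z&=\int_\Omega\Big[2\,DF\,\nabla z\cdot\nabla z-(\Div F)(|\nabla z|^2-Vz^2)+(F\cdot\nabla V)z^2\Big]\\
&\qquad-\int_{\partial\Omega}(F\cdot\nu)|\nabla z|^2 .
\end{align*}
The boundary contribution is nonnegative because $\partial_\nu\psi\le0$. Differentiation gives
\begin{gather*}
DF=\lambda b\gamma\,\nabla\psi\otimes\nabla\psi+O(\gamma),\qquad \kappa-\Div F=\lambda b\gamma+O(\gamma),\\
F\cdot\nabla V=2\lambda b\gamma^3|\nabla\psi|^4+O(\gamma^3).
\end{gather*}
In particular, $DF\,\nabla z\cdot\nabla z\ge-C\gamma|\nabla z|^2$. Also $|V_t|\le C_\lambda\theta|\theta'|$ and $|\nabla\kappa|\le C_\lambda\theta$, so by \eqref{lower}
\[
|V_t|z^2+|z\nabla\kappa\cdot\nabla z|\le\gamma|\nabla z|^2+C_\lambda s^{-1}\gamma^3z^2 .
\]
Adding the three identities and using \eqref{upper}, we arrive at
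\[
\int_{Q'}(\lambda b-C)\gamma|\nabla z|^2+\int_{Q'}\Big(\lambda b\big(2|\nabla\psi|^4-|\nabla\psi|^2\big)-C-\frac{C_\lambda}{s}\Big)\gamma^3z^2\le0 .
\]

Fix $\lambda$ with $\lambda\mu\ge C+2$, and then fix $s\ge C_\lambda$. The first integral is now nonnegative. The coefficient of $\gamma^3z^2$ in the second is bounded, and it is at least $1$ outside $\omega$ by Lemma \ref{psi}. Hence
\[
\int_{Q'}\gamma^3e^{2\alpha}p^2\le C\int_{Q'}m\gamma^3e^{2\alpha}p^2 .
\]
Take $K=sE$, so that $\rho=e^{-E\theta}$ and $\rho^8\le e^{2\alpha}\le\rho^6$ on $Q'$. Since $1/\gamma$ and $\gamma^3\rho$ are bounded, \eqref{carleman} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{obs}]
The function $z=\rho^5p$ belongs to $X$, vanishes outside $Q'$, and satisfies $z_t+b\Delta z=-5E\theta'z$ in $Q'$. We use the backward form of \eqref{mr}, the embedding $X\subset L^\infty(Q)$, and the boundedness of $|\theta'|^{2q}\rho^2$:
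\[
\|z\|_X^{2q}\le C\int_{Q'}|\theta'z|^{2q}\le C\|z\|_{L^\infty(Q)}^{2q-2}\int_{Q'}|\theta'|^{2q}\rho^{10}p^2\le C\|z\|_X^{2q-2}\int_Q\rho^8p^2 .
\]
Together with \eqref{carleman}, this bounds the second term of \eqref{observe}. On $(0,T/2)$ we have $\frac{d}{dt}\|\nabla p\|_2^2=2\int_\Omega b(\Delta p)^2\ge0$. So, by Poincar\'e's inequality,
\[
\|p(0)\|_2\le C\|\nabla p(3T/8)\|_2\le C\|\nabla z(3T/8)\|_2\le C\|z\|_X .\qedhere
\]
\end{proof}

\subsection{Regularity Results}

\begin{proof}[Proof of Proposition \ref{reg}]
Let $A(x,\xi)=a'\big(a^{-1}(a(y_s(x))+\xi)\big)$. This function is continuous, Lipschitz in $\xi$, and takes values in $[\mu,1/\mu]$. We have $\mu|w|\le|v|\le|w|/\mu$, and \eqref{eq} is equivalent to
\begin{equation}\label{veq}
v\in X_2,\qquad v_t=A(x,v)(\Delta v+mu),\qquad v(0)=v_0,
\end{equation}
where $v_0=a(y_0)-a(y_s)\in H^1_0(\Omega)$.

\smallskip
\emph{Existence and stability.} Let $\pi_j$ be the orthogonal projection onto the span of the first $j$ Dirichlet eigenfunctions of $\Delta$. In this span solve
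\[
\partial_tv_j=\pi_j\big[A(x,v_j)(\Delta v_j+mu)\big],\qquad v_j(0)=\pi_jv_0 .
\]
Testing with $-\Delta v_j$ gives $\frac{d}{dt}\|\nabla v_j\|_2^2+\mu\|\Delta v_j\|_2^2\le C\|u\|_2^2$. Hence the $v_j$ exist on $[0,T]$ and are bounded in $X_2$. A subsequence converges weakly in $X_2$ and strongly in $L^2(Q)$, and its limit solves \eqref{veq}.

Given two solutions, test the difference of the equations \eqref{weq} with $(-\Delta)^{-1}(w_1-w_2)$. The time derivative contributes a nonnegative term, and so
\[
\mu\|w_1-w_2\|_{L^2(Q)}^2\le\int_Q(v_1-v_2)(w_1-w_2)\le C\|u_1-u_2\|_{L^2(Q)}\|w_1-w_2\|_{L^2(Q)} .
\]
This proves \eqref{stab} and uniqueness.

\smallskip
\emph{The bound on $w$.} Let $L=\sup_\Omega|x|$ and $k(x)=\|v_0\|_\infty+\|u\|_{L^\infty(Q)}(L^2-|x|^2)$. Then $k\ge\|v_0\|_\infty$ and $|mu|\le-\Delta k$. The function
\[
G(x,\xi)=\int_0^\xi\frac{(\zeta-k(x))_+}{A(x,\zeta)}\,d\zeta
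\]
is zero for $\xi\le k(x)$ and positive otherwise. As $(v-k)_+$ vanishes on $\Sigma$,
\[
\frac{d}{dt}\int_\Omega G(x,v)=\int_\Omega(v-k)_+(\Delta v+mu)\le\int_\Omega(v-k)_+\Delta(v-k)\le0 .
\]
Since $G(x,v_0)=0$, we get $v\le k$, and symmetrically $v\ge-k$. Thus $|v|+|w|\le CM$. We choose $\delta_1$ so small that $B:=A(x,v)=a'(y)$ is admissible.

\smallskip
\emph{The bound on $t\nabla w$.} The function $(tv)_t-B\Delta(tv)=v+tBmu$ is bounded by $CM$. By \eqref{mr},
\begin{equation}\label{tv}
\|tv\|_{X_{2q}(\tau)}+\|tv_t\|_{L^{2q}(Q_\tau)}\le CM\tau^{1/(2q)},\qquad 0<\tau\le T .
\end{equation}
For $\tau=T$, Lemma \ref{lsu} yields $t|\nabla v|\le CM$. Since $\nabla v=B\nabla w+(B-a'(y_s))\nabla y_s$, we also have $t|\nabla w|\le CM$.

\smallskip
\emph{The bound on $tw_t$.} This step serves only to complete \eqref{state}; the construction of the control does not use it. Let $0<h\le\tau$ with $\tau+h\le T$. Write $g^h(t)=g(t+h)$ and $z=(v^h-v)/h$. By \eqref{veq}, in $Q_\tau$,
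\[
(t^2z)_t-B\Delta(t^2z)=2tz+\frac{B^h-B}{hB^h}\,t^2v_t^h+t^2Bm\,\frac{u^h-u}{h},
\]
and $|B^h-B|\le Ch|z|$. Because $z$ is an average of forward translates of $v_t$, \eqref{tv} bounds both $tz$ and $tv_t^h$ in $L^{2q}(Q_\tau)$ by $CM\tau^{1/(2q)}$. By H\"older's inequality, the $L^q(Q_\tau)$ norm of the right side is at most
\[
C\big(M\tau^{1/q}+M^2\tau^{1/q}+\tau^2\|u_t\|_{L^q(Q)}\big)\le CM\tau^{1/q}.
\]
Now \eqref{mr} with $r=q$ gives
\[
\tau^2\|z(\tau)\|_q\le\tau^{1-1/q}\|(t^2z)_t\|_{L^q(Q_\tau)}\le CM\tau .
\]
Letting $h\to0$, we find $\tau\|v_t(\tau)\|_q\le CM$ for almost every $\tau$. As $(tw)_t=w+tv_t/B$, the proof of \eqref{smooth} is complete.
\end{proof}

\section{Proof of the Controllability Result}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{smooth} we may decrease $\delta_1$ so that $M\le\delta_1$ has three consequences: $|w|\le\epsilon$ in $Q$, $|\nabla w|\le1$ in $Q'$, and the coefficient $b$ of \eqref{wvb} is admissible. Then $y$ takes values in $J$, and $|\nabla b|\le\Lambda$ in $Q'$.

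Let $\delta=\delta_1/(1+C_0^2|\Omega|^{1/2})$, assume $\|w_0\|_\infty\le\delta$, and define
\[
\U=\{u\in X:\ u=0\text{ outside }Q',\ \|u\|_X\le C_0^2\|w_0\|_2\}.
\]
This set is nonempty and convex. It is compact in $L^2(Q)$, by Rellich's theorem and the reflexivity of $X$. Every $u\in\U$ satisfies
\begin{equation}\label{M}
M\le(1+C_0^2|\Omega|^{1/2})\|w_0\|_\infty\le\delta_1 .
\end{equation}

For $u\in\U$, let $y$ solve \eqref{eq} and let $w,v,b$ be given by \eqref{wvb}. With $\chi$ the indicator function of the time interval $(T/2,T)$, let $p=p[u]\in X$ be the solution of
\[
p_t+b\Delta p=-\chi w,\qquad p(T)=0 .
\]
By \eqref{weq} and Green's formula, $\frac{d}{dt}\int_\Omega wp=\int_\Omega(mup-\chi w^2)$. Therefore
\begin{equation}\label{dual}
\int_Q\chi w^2=\int_\Omega w_0\,p(0)+\int_Q mup .
\end{equation}

The map $u\mapsto p[u]$ is continuous on $\U$ for the norm of $L^2(Q)$. Indeed, for two controls,
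\[
(\partial_t+b_1\Delta)(p_1-p_2)=-\chi(w_1-w_2)-(b_1-b_2)\Delta p_2 ,
\]
where $|b_1-b_2|\le C|w_1-w_2|$, $|w_i|\le\epsilon$ and $\|p_2\|_X\le C$. So \eqref{mr}, H\"older's inequality and \eqref{stab} give
\[
\|p_1-p_2\|_{X_q}\le C\|w_1-w_2\|_{L^{2q}(Q)}\le C\|w_1-w_2\|_{L^2(Q)}^{1/q}\le C\|u_1-u_2\|_{L^2(Q)}^{1/q}.
\]

Let $\Pi$ be the nearest-point projection of $L^2(Q)$ onto $\U$. By Schauder's theorem, the continuous map $u\mapsto\Pi(u-mp[u])$ of $\U$ into itself has a fixed point $u$. With $p=p[u]$, the variational characterization of $\Pi$ says that
\begin{equation}\label{vi}
\int_Q mup\le\int_Q m\tilde up\qquad\text{for all }\tilde u\in\U .
\end{equation}
Put $N=\big(\int_Qm\rho^5p^2\big)^{1/2}$. Take $\tilde u=-C_0\|w_0\|_2\,N^{-1}\rho^5p$ if $N>0$, and $\tilde u=0$ if $N=0$. Corollary \ref{obs} shows that $\tilde u\in\U$ and $\|p(0)\|_2\le C_0N$. Hence \eqref{dual} and \eqref{vi} yield
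\[
\int_Q\chi w^2\le C_0N\|w_0\|_2-C_0N\|w_0\|_2=0 .
\]

Since $w\in C([0,T];L^2(\Omega))$, we conclude that $y(t)=y_s$ for all $t\in[T/2,T]$. Estimate \eqref{cost} holds because $u\in\U$ and $X\subset L^\infty(Q)$. Estimate \eqref{state} follows from \eqref{smooth} and \eqref{M}. Finally, $y$ takes values in $J$, so it solves \eqref{eq} with the original function $a$.
\end{proof}

\end{document}
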